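\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
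\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{mainthm}{Theorem}

\begin{document}
\title{A good reduction criterion for motivic sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arapura's motivic local systems are built from smooth projective families with
relative normal crossing divisors. Over a smooth variety in characteristic $0$,
they are shown to be exactly the Nori motivic sheaves with locally constant Betti
realization. This gives a criterion of N\'eron--Ogg--Shafarevich type for motives,
and direct images along arbitrary maps wherever these are locally constant. The
main step is that an irreducible local system of geometric origin is a summand of
the cohomology of a smooth projective family, in a Zariski neighbourhood of any
point where it is defined.
\end{abstract}

\tableofcontents

\section{Introduction}

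When a family of curves acquires a separating node, its local system of first
cohomology groups extends across the singular fibre. The family has no smooth
filling, but the Jacobians form a smooth family with the same $H^1$. The purpose
of this paper is to show that such a replacement always exists. This holds in
every degree, for any piece of the cohomology, and over a smooth base of any
dimension.

The question arises as follows. For a variety $S$ over $k\subseteq\C$,
Arapura \cite{arapura} constructed an abelian category $\M(S)$ of motivic
sheaves, which we take with rational coefficients. It contains motives
corresponding to $R^if_*\Q(n)$ when $f$ is controlled, and it has direct images
along projective or constant maps. He also constructed a Tannakian category
$\M_{ls}(S)$ of motivic local systems. This is generated, Zariski locally, by the
motives $h^i_S(X,E)(w)$ of {\em tame} families. Here $X=\bar X-D$, with $\bar X$
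smooth and projective over $S$, and $D+E$ has relative normal crossings.
The Betti realization $R_B$ of an object of $\M_{ls}(S)$ is locally constant.

Since then, Ivorra and Morel \cite{im}, Terenzi \cite{terenzi} and Tubach
\cite{tubach} have built a theory of Nori motives over a base with all six
operations. Let $\cN(S)$ be the heart of its ordinary $t$-structure. It receives
an exact faithful functor from $\M(S)$ (cf. \cite[remark 4.2.7]{rt}). The objects
with locally constant realization form a full subcategory $\cN_{ls}(S)$, whose
Tannakian structure is described by Jacobsen and Terenzi \cite{jacobsen,jt}. Such
objects are cut out of families which may degenerate, and generic smoothness
relates them to tame families only over an unspecified dense open set. We show
that the degenerations can be avoided near every point.

\begin{mainthm}\label{thm:A}
Let $S$ be a smooth $k$-variety.
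\begin{enumerate}
\item The natural functor $\Phi:\M_{ls}(S)\to\cN_{ls}(S)$ is an equivalence. In
particular, an object of $\cN(S)$ has locally constant realization if and only if
it is Zariski locally a subquotient of a sum of motives of tame families.
\item If $U\subseteq S$ is open and dense, then $\M_{ls}(S)\to\M_{ls}(U)$ is fully
faithful. An object of $\M_{ls}(U)$ extends to $S$ if and only if its Betti
realization extends to a local system on $S$.
\item For any morphism $f:X\to S$, the sheaves $R^if_*\Q(n)$ and $R^if_!\Q(n)$
lift to $\M_{ls}(U)$, for every open $U$ on which they are locally constant.
\item For any morphism $f:S'\to S$ of smooth varieties and $M\in\M_{ls}(S')$, the
sheaves $R^if_*R_BM$ and $R^if_!R_BM$ lift functorially to $\M_{ls}(U)$, for every
open $U$ on which they are locally constant.
\end{enumerate}
\end{mainthm}

The first item is the converse of the realization statement of \cite{arapura}.
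For local systems, the last two remove the control and projectivity hypotheses
from the main theorem of that paper, and they put the result in the smaller
category $\M_{ls}$.

The substance of the theorem can be stated without motives. Call a local system
of $\Q$-vector spaces on $S_{an}$ {\em geometric} if each of its composition
factors occurs in some $R^if_*\Q$, with $f$ smooth and projective over a dense
open subset of $S$.

\begin{mainthm}\label{thm:B}
Let $V$ be a geometric local system on a smooth $k$-variety $S$, and let $F$ be a
finite set of closed points lying in an affine open set. There is a Zariski open
$U\supseteq F$ with the following properties.
\begin{enumerate}
\item Every composition factor of $V|_U$ is a direct summand of some $R^if_*\Q$,
where $f:Y\to U$ is smooth and projective.
\item $V|_U$ is a subquotient of a finite sum of local systems $H^i_U(X,E)$ of tame
families over $U$.
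\end{enumerate}
\end{mainthm}

Langer and Simpson \cite{ls} pointed out that a local system can extend beyond the
smooth locus of the family defining it, and that it is unclear whether another
family can then be found. Theorem~\ref{thm:B} answers the local form of their
question. To our knowledge it is new even for one point on a curve. We do not
prove the global form, with $U=S$. The local form is what is needed here, because
$\M_{ls}$ is a stack by definition. Theorem~\ref{thm:A} fails for nodal curves
(example~\ref{ex:node}); we do not know whether it holds for normal varieties.

The idea of the proof is visible when $V$ has rank one and $S=\PP^1-\Sigma$.
Suppose that a rational function has a prescribed expansion along $\Sigma$, and a
single pole $s$ in $S$. By Weil reciprocity, $V_s$ can be recovered from the
fibres of $V$ at the zeros of the function. The zeros can be kept away from the
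singular fibres of a given family, wherever $s$ may be. In rank $n$, we replace
functions by $n\times n$ matrices and integrate over all of them. The resulting
reciprocity law is proved in section~\ref{sect:recip}. It expresses $V_s$ through
the cohomology of a space which varies with $s$ in a locally trivial way. In
higher dimensions we apply it along parallel lines, gaining one direction of local
triviality at a time. The difficulty is to retain the directions gained earlier.
This is dealt with by the compactification of section~\ref{sect:fields}.

Several ideas are borrowed. The reciprocity law is a Hecke eigenvalue identity.
Its proof adapts, to level structures, the argument by which Frenkel, Gaitsgory
and Vilonen \cite[appendix]{fgv} deduce their vanishing theorem from Lafforgue's
work. F{\ae}rgeman \cite{faergeman}, following Yun, has used Hecke eigensheaves to
show that rigid local systems are of geometric origin. Our compactification uses
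complete collineations, in the manner of Drinfeld and Lafforgue (cf.
\cite{schieder}), and the vector fields on it are suggested by Virasoro
uniformization \cite{bs}. In section~\ref{sect:motivic} we use the first stage of
Beilinson's construction of the unipotent fundamental group \cite{dg}, and a group
theoretic argument of Andr\'e \cite{andre}. Over a dense open set, the statements
there on extensions and monodromy are essentially known \cite{jacobsen,jt}.

\bigskip
{\em Notation:} Varieties are reduced, separated and of finite type. In
sections~\ref{sect:recip}--\ref{sect:good} and the appendix, sheaves have
coefficients in $\Lambda=\bar\Q_\ell$, which we identify abstractly with $\C$, and
$k$ is algebraically closed and embeddable in $\C$. The field of a geometric
generic point $\alpha$ of a $k$-variety is again of this kind, and a subscript
$\alpha$ denotes base change to it.

The {\em constituents} of a complex on a smooth variety are the composition
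factors of its cohomology sheaves over a small dense open set. A complex is
{\em geometric} if each of its constituents is a constituent of $Rf_!\Lambda$ for
some morphism $f$. By resolution of singularities, $f$ can be taken smooth and
projective over a dense open set, so this agrees with the earlier usage. The
$R^if_*\Lambda$ are then semisimple \cite{hodge2}. We use the decomposition
theorem \cite[6.2.5]{bbd} in the following form. If $p$ is a projective morphism of
smooth varieties and $V$ is a semisimple geometric local system on its source, then
the intermediate extension of any generic summand of $R^ip_*V$ is, up to shift, a
summand of $Rp_*V$.

\section{A reciprocity law}\label{sect:recip}

\subsection{Spaces of matrices}\label{sect:matrices}

Fix the following data over a field: an open subset $T$ of an affine space
(possibly a point); a divisor $\Sigma\subset T\times\PP^1$, which contains
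$T\times\infty$ and is finite \'etale of degree $r$ over $T$; and a local system $V$
of rank $n$ on $S=T\times\PP^1-\Sigma$. Set
$$N=3n\Sigma,\qquad \nu=6n^2r+1,\qquad E'=\OO_{\PP^1}(\nu)^n,\qquad d=n\nu .$$
Thus $d>2n^2\deg N$. Let $E$ be isomorphic to $\OO^n$ or to
$\OO(-1)\oplus\OO^{n-1}$, and let $e=\deg E'-\deg E$. Note that
$H^1(\PP^1,\mathcal{E}nd\,E)=H^1(\PP^1,\mathcal{E}nd\,E')=0$. Define
$$M(E)=\{(t,\phi)\in T\times\Hom(E,E')\mid \phi\text{ is invertible along }\Sigma_t\}.$$
Let $\pi:\tilde M(E)\to M(E)$ be the projective morphism parametrizing chains of
subsheaves $\phi(E)=E_0\subset E_1\subset\dots\subset E_e=E'$ with quotients of
length one. The supports of the quotients give $e$ maps $\tilde M(E)\to S$. Let
$V^{\boxtimes e}$ be the tensor product of the pullbacks of $V$, and put
$$\cS=R\pi_*V^{\boxtimes e}.$$
These definitions make sense over a ring, and they commute with base change.

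The map $\phi\mapsto \operatorname{coker}\phi$ to the stack of torsion sheaves is
smooth, since $E$ is rigid. So Laumon's results \cite{laumon} apply. The space
$\tilde M(E)$ is smooth and $\pi$ is small. Over the dense open set where
$\det\phi$ has simple zeros, $\pi$ is the covering $\varpi$ which orders the zeros.
Therefore $\cS$ is, up to shift, the intermediate extension of
$\varpi_*V^{\boxtimes e}$. The symmetric group acts on it, and the invariants form
a summand $\cL\subseteq\cS$, called Laumon's sheaf. Its formation commutes with
restriction to points of $T$.

Write $M=M(\OO^n)$. Given $s\in\Aff^1$ and a hyperplane $H\in\check\PP^{n-1}$, let
$E_{s,H}\subset\OO^n$ be the subsheaf of sections whose value at $s$ lies in $H$.
Zariski locally in $(s,H)$, this is the constant family with fibre
$\OO(-1)\oplus\OO^{n-1}$. Let
$$M^\#=\{(t,s,H,\phi)\mid (t,s)\in S,\ (t,\phi)\in M(E_{s,H})\}.$$
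It carries complexes $\cS$ and $\cL$ defined as above, with $e=d+1$. Let $W$ be
the vector bundle on $T$ with fibres $\Hom(\OO^n|_{N_t},E'|_{N_t})$, and let $b$ be
its rank. Since $E_{s,H}=\OO^n$ along $N_t$, restriction to $N$ defines maps
$M\to W$ and $M^\#\to W$.

\subsection{Finite fields}

Suppose that $T=\Spec\FF_q$, and write $\tr$ for the trace of Frobenius. For
$g\in W(\FF_q)$, let $K(g)$ be the sum of $\tr\cL$ over the rational points of $M$
above $g$. For $s\in S(\FF_q)$, let $K^\#(s,g)$ be the sum of $\tr\cL$ over the
rational points of $M^\#$ above $(s,g)$.

\begin{thm}\label{thm:recip}
If $V$ is geometrically irreducible and tamely ramified, then $K$ is not
identically zero, and
$$K^\#(s,g)=q^n\tr(V_s)\,K(g).$$
\end{thm}

Let $B$ be the set of isomorphism classes of rank $n$ bundles on $\PP^1$ with a
trivialization along $N$. Functions on $B$ are functions on the ad\`elic quotient
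of $GL_n$ which are invariant under the principal congruence subgroup of level
$N$. They are acted on by the commutative algebra $\cH$ of Hecke operators at the
closed points of $S$. This algebra preserves finite support, and it is closed
under adjoints for the inner product with weights $1/|Aut|$. It contains the
operators
$$R_ef(G)=\sum_{G_0\subset G}\tr\cL_{G/G_0}\cdot f(G_0),\qquad
U_sf(G)=\sum_{G_1\supset G}f(G_1),$$
where $G/G_0$ has degree $e$ and support in $S$, and $G_1/G$ has length one and
support $s$. We say that an eigenfunction $f$ of $\cH$ has parameter $\sigma$ if
$\sigma$ is a lisse Weil sheaf of rank $n$ on $S$ whose Frobenius eigenvalues are
the Satake parameters of $f$. These are normalized so that summation over the
subsheaves of colength one at $x$ has eigenvalue $\tr\sigma_x$. We need the
following facts.

\begin{enumerate}
\item[(F1)] If $f$ has parameter $\sigma$, then $U_sf=q^{n-1}\tr(\sigma_s^\vee)f$ and
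$$\sum_e u^eR_ef=L(S,V\otimes\sigma,u)\,f .$$
This is a product of local identities, which combine the Satake isomorphism with
Cauchy's formula \cite{laumon}, \cite[appendix]{fgv}.
\item[(F2)] A finitely supported function on $B$ vanishes if it is orthogonal to
all Eisenstein series of level $N$ induced from cuspidal representations
$\pi_1\otimes\dots\otimes\pi_j$ of Levi subgroups \cite[\S II.1]{mw}. We include
cusp forms as the case $j=1$.
\item[(F3)] Cuspidal representations correspond bijectively to irreducible Weil
sheaves, compatibly with local $L$ and $\epsilon$ factors, and so with conductors.
An irreducible Weil sheaf is a twist of a pure one \cite{lafforgue}.
\end{enumerate}

\begin{lemma}\label{lemma:spectrum}
Each Eisenstein series in (F2) has a parameter $\sigma$. It is killed by $R_e$ for
all $e\ge d$, unless $\sigma\cong V^\vee\otimes\lambda^{\deg}$ for some
$\lambda\in\Lambda^*$. In that case, $R_e$ acts on it by $c(q\lambda)^e$ for
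$e\ge d$, where $c\ne0$ depends only on $V$.
\end{lemma}

\begin{proof}
By the Iwasawa decomposition, each $\pi_i$ has a vector of level $N$. An
irreducible representation of $GL_m$ over a local field, with a vector fixed by
the principal congruence subgroup of level $l\ge1$, has conductor exponent at most
$ml$. Indeed, apply the local functional equation \cite{gj} to the characteristic
function of this subgroup. Its zeta integral is a nonzero constant, and its Fourier
transform is supported on matrices with poles of order at most $l$. Hence the
$\gamma$-factor is a Laurent series of order at least $-ml$ in the variable $X$
for which the $\epsilon$-factor is a multiple of $X^{-\mathrm{cond}}$. The $L$-factors can
only lower this order, and the bound follows.

By (F3), $\sigma$ exists and its Swan conductors add up to at most $n\deg N$. Since
$V$ is tame, the Grothendieck--Ogg--Shafarevich formula gives
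$$\dim H^1_c(S_{\bar\FF_q},V\otimes\sigma)\le n^2r+n^2\deg N<d .$$
We have $H^0_c=0$. As $V$ is geometrically irreducible of the same rank as
$\sigma$, we also have $H^2_c=0$ unless $\sigma\cong V^\vee\otimes\lambda^{\deg}$.
Outside this case the $L$-function is a polynomial of degree less than $d$. In
this case it is $P(\lambda u)/(1-q\lambda u)$, where $P$ is the reversed
characteristic polynomial of Frobenius on $H^1_c(V\otimes V^\vee)$. This space has
weights at most $1$ by (F3) and \cite{weil2}, so $c=P(1/q)\neq0$. Now apply (F1).
\end{proof}

Let $x_0\in B$ be the bundle $\OO^n$ with its standard trivialization. It has no
nontrivial automorphisms.

\begin{lemma}\label{lemma:cusp}
There is a cusp form $f$ on $B$ with parameter $V^\vee$ and $f(x_0)\ne0$.
\end{lemma}

\begin{proof}
The cuspidal representation given by (F3) is unramified on $S$. It has conductor
exponent at most $n$ at points of $\Sigma$, because $V$ is tame. For an additive
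character of conductor zero, each local Whittaker model therefore contains a
function with value $1$ at the identity, which is spherical at points of $S$ and
has level $n$ at points of $\Sigma$ \cite{jps}.

We use the global additive character attached to $dz$. It has conductor zero
except at $\infty$, where $dz$ has a double pole. There we conjugate the Whittaker
function by a diagonal matrix whose consecutive entries differ by the square of a
uniformizer. This keeps the value at the identity, and gives level at most
$n+2(n-1)\le 3n$. We obtain a cusp form of level $N$ whose Whittaker coefficient
at the identity is nonzero. So it is nonzero at some upper triangular unipotent
ad\`ele. This can be taken integral, since $H^1(\PP^1,\OO)=0$. Translating by it
preserves the level and gives $f$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:recip}]
An element of $\cH$ which kills all the Eisenstein series is zero, by (F2) applied
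to the image of its adjoint. So lemma~\ref{lemma:spectrum} and (F1) give
$$R_{d+1}U_s=q^n\tr(V_s)R_d .$$
Let $\delta$ be the characteristic function of $x_0$. If $g$ is invertible, then
$g^{-1}$ trivializes $E'$ along $N$, and the definitions give
$$R_d\delta(E',g^{-1})=K(g),\qquad R_{d+1}U_s\delta(E',g^{-1})=K^\#(s,g).$$
If $g$ is not invertible, both sums are empty. This proves the identity.

Choose a divisor $D$ of degree $\nu$ supported on $S$, and let
$\tau f(G)=f(G(D))$. The eigenvalue of $\tau\in\cH$ for the parameter
$V^\vee\otimes\lambda^{\deg}$ is a nonzero constant times $\lambda^{-d}$. So
$\tau R_d$ acts on each Eisenstein series either by $0$, or by a constant
$\kappa\ne0$ independent of $\lambda$. Hence $p=\kappa^{-1}\tau R_d$ is idempotent.
It commutes with its adjoint, so it is self-adjoint. With $f$ as in
lemma~\ref{lemma:cusp}, we have $\langle f,p\delta\rangle=f(x_0)\neq0$. Therefore
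$p\delta(x_0)=\|p\delta\|^2\ne0$. Since $\OO(D)^n\cong E'$, the number
$\kappa\,p\delta(x_0)$ is a value of $K$.
\end{proof}

\subsection{Characteristic zero}

We have no control over the support of $K$, so we spread it out with a family of
double covers. Assume that $W=T\times\Aff^b$ is trivial. Let $Q$ be the affine space
of quartic forms on $\PP^b\supset\Aff^b$, and let $I\to\PP^b\times Q$ be the double
cover $y^2=h(x)$. The map $I\to Q$ is projective. The map $I\to\PP^b$ is smooth,
because the equation can locally be solved for one coefficient of $h$.

\begin{lemma}\label{lemma:moments}
Let $q$ be odd, $\chi$ the quadratic character, and $K:\FF_q^b\to\C$ a nonzero
function. Then $\sum_gK(g)(1+\chi(h(g)))\ne0$ for a proportion at least
$(1-1/q)^2/6$ of the forms $h\in Q(\FF_q)$.
\end{lemma}

\begin{proof}
The values of a random $h$ at any four distinct points are independent and
uniform. So $J(h)=\sum K(g)\chi(h(g))$ satisfies
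$${\mathbb E}|J|^2=(1-1/q)\sum|K(g)|^2,\qquad
{\mathbb E}|J|^4\le3\Big(\sum|K(g)|^2\Big)^2.$$
By Cauchy--Schwarz, $J\ne0$ with probability at least $(1-1/q)^2/3$. If
$J(h)\neq0$ and $\epsilon$ is a fixed nonsquare, then the sum in the lemma is
nonzero for $h$ or for $\epsilon h$.
\end{proof}

Define $\cA$ on $T\times Q$ and $\cB$ on $S\times Q$ as the direct images with
compact support of $\cS$ under
$$M\times_{\PP^b}I\to T\times Q,\qquad M^\#\times_{\PP^b}I\to S\times Q .$$

\begin{prop}\label{prop:common}
Suppose that the base field is $k$, and that $V$ is geometric and irreducible on
the fibres of $S\to T$. Then $\cB$ and $V\otimes\cA$ have a common constituent.
\end{prop}

\begin{proof}
By lemma~\ref{lemma:spread}, all the data descend to a finitely generated subring
$R\subset k$ containing $1/2\ell$. Over $R$, choose a nonempty open
$\Omega_0\subseteq T\times Q$ on which $\cA$ has lisse cohomology. By
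theorem~\ref{thm:pink}, we can assume that $V$ is geometrically irreducible on
$S_t$ for $(t,h)\in\Omega_0$. It is tame on $S_t$ by Abhyankar's lemma. Choose a
nonempty open $\Omega\subseteq S\times Q$ over $\Omega_0$ on which $\cB$ has lisse
cohomology. By theorem~\ref{thm:pink} again, it is enough to find a common
geometric constituent over a general closed point of $\Spec R$. So we now work
over a finite field.

Replacing $\cS$ by $\cL$ gives summands $\cA'$ and $\cB'$ of $\cA$ and $\cB$. By the
trace formula, the trace of $\cA'$ at $(t,h)$ is $\sum_gK_t(g)(1+\chi(h(g)))$, and
similarly for $\cB'$. Theorem~\ref{thm:recip}, applied over all finite extensions,
and Chebotarev's theorem show that
$$[\cB']=[V(-n)\otimes\cA']$$
in the Grothendieck group of lisse sheaves on $\Omega$.

Fix $t$ in the image of $\Omega_0$. The proportion of $h\in Q(\FF_q)$ with
$(t,h)\notin\Omega_0$ tends to zero as $q$ grows. Since $K_t\ne0$,
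lemma~\ref{lemma:moments} shows that $[\cA']\ne0$ on $\Omega_0$. The map
$\pi_1(\Omega)\to\pi_1(\Omega_0)$ is onto, and its kernel acts irreducibly on $V$. So
tensoring with $V$ takes distinct irreducible sheaves on $\Omega_0$ to distinct
irreducible sheaves on $\Omega$. Both sides of the equation are therefore nonzero,
and they have an irreducible sheaf in common. Any geometric constituent of this
sheaf will do.
\end{proof}

\section{Vector fields}\label{sect:fields}

\subsection{Lifting and resolution}

Let $f:X\to T$ be a morphism of $k$-varieties with $T$ smooth, and let
$D\subset X$ be closed. We say that a vector field $\theta$ on $T$ {\em lifts} to
$(X,D)$ at $x\in X(\C)$ if some derivation of the analytic local ring at $x$
preserves the ideal of $D$ and is compatible with $\theta$. This means that
$f^*\theta$ lies in the image of the map of coherent algebraic sheaves
$Der(X,D)\to f^*T_T$. So for algebraic $\theta$, the condition is Zariski open in
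$x$, and independent of the embedding of $k$. It is preserved when $(X,D)$ is pulled
back along a smooth morphism $X'\to X$.

\begin{lemma}\label{lemma:resolution}
Suppose that $D$ is nowhere dense, and let $D'=D\cup X_{sing}$. There is a
projective resolution $\tilde X\to X$, which is an isomorphism over $X-D'$, such
that the preimages $\tilde D\subseteq\tilde D'$ are simple normal crossing divisors
and the following holds. If $\theta$ lifts to $(X,D)$ at $x$, then at all points
over $x$ it lifts to $(\tilde X,\tilde D)$, and to every intersection of components
of $\tilde D'$.
\end{lemma}

\begin{proof}
Take the canonical resolution, followed by canonical principalization of the ideals
of $D$ and $X_{sing}$ \cite{bm,kollar}. These commute with analytification and with
local analytic isomorphisms. A lift of $\theta$ generates a local flow, which
preserves $D$ and $X_{sing}$. Inductively, the flow preserves the centre of each
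blow up, and so the derivation lifts to the blow up. The final derivation is tangent
to $\tilde D'$, and hence to its components and their intersections.
\end{proof}

\begin{lemma}\label{lemma:slice}
Let $X\to T\times A$ be a morphism of smooth varieties, $\alpha$ a geometric generic
point of $A$, and $0\in T(k)$. If all vector fields near $0$ lift to $X$ at the
points over $0$, then $X\to T\times A$ is smooth at the points over $(0,\alpha)$.
\end{lemma}

\begin{proof}
The map $X\to T$ is smooth along the fibre $X_0$. So $X_0$ is smooth, and $X_0\to A$
is smooth over $\alpha$.
\end{proof}

\subsection{Compactification}\label{sect:compact}

Keep the notation of section~\ref{sect:matrices}, over $k$, and assume that
$0\in T$. Let $A$ be a smooth irreducible variety, and let
$f:\cX\to T\times\PP^1\times A$ be a projective morphism which is smooth over a dense
open set. Let $Z^\circ$ be the variety of tuples $(t,\phi,x_1,\dots,x_e)$ such that:
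$(t,\phi)\in M(E)$; each $x_j\in\cX$ lies over $t$ and is a smooth point of $f$; and
the images $z_j\in\PP^1$ of the $x_j$ are distinct and are the zeros of $\det\phi$.
This is a smooth variety. We map it to the product over $T$ of $e$ copies of $\cX$
with the spaces of lines
\begin{equation}\label{eq:factors}
\PP(\Hom(E,E')\oplus k),\qquad \PP(\Hom(E|_N,E'|_N)\oplus\OO_T),\qquad
\PP(\Hom(\wedge^iE,\wedge^iE'))
\end{equation}
for $1\le i\le n$, using the vectors $(\phi,1)$, $(\phi|_N,1)$ and $\wedge^i\phi$.
Let $Z$ be the closure of the image. It is projective over $T\times A^e$. Define
$D\subset Z$ by declaring that $Z-D$ is the preimage of the open set
$M(E)\subset T\times\PP(\Hom(E,E')\oplus k)$. The map $Z-D\to M(E)\times A^e$ is
projective, and $\operatorname{div}(\det\phi)=\sum z_j$ on $Z-D$. Over a dense open
subset of $M(E)\times A^e$, the varieties $Z-D$ and $Z^\circ$ coincide.

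\begin{prop}\label{prop:lift}
Let $\theta$ be a vector field on $T$ satisfying the following condition.
\begin{enumerate}
\item[$(*)$] For every $c\in\PP^1(\C)$, there is a vertical holomorphic vector field
$\eta_c$ near $(0,c)\in T\times\PP^1$, such that $\theta+\eta_c$ is tangent to $\Sigma$
and lifts to $\cX$ at every point over $(0,c)$.
\end{enumerate}
Then $\theta$ lifts to $(Z,D)$ at every point over $0$.
\end{prop}

\begin{proof}
Fix $p\in Z(\C)$ over $0$, and let $R$ be the analytic local ring of $Z$ at $p$. Near
$p$ we can write $\wedge^i\phi=\lambda_i\phi_i$, where $\lambda_i$ is a meromorphic
function, and $\phi_i\in R\otimes\Hom(\wedge^iE,\wedge^iE')$ is nonzero at $p$. Choose
$c_0\in\PP^1(\C)$, outside $\Sigma_0$ and different from the $z_j(p)$, at which none of
the $\phi_i(p)$ vanishes. Let $y$ be an affine coordinate on $\PP^1-c_0$. We proceed
in five steps.

\smallskip
{\em Step 1. There is a field $\xi\in R[y]\partial_y$ such that $\theta+\xi$ is tangent
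to $\Sigma$, and $\xi(z_j)=\eta_c(t,z_j)$ whenever $z_j(p)=c$.}

For each $c$, let $P_c\in R[y]$ be the product of the factors $y-y(z_j)$ with
$z_j(p)=c$, and of the equation of the branch of $\Sigma$ through $(0,c)$ if there is
one. All but finitely many $P_c$ equal $1$, and they are pairwise comaximal. By
Weierstrass division and the Chinese remainder theorem, there is a $\xi$ congruent
to $\eta_c$ modulo $P_c$ for all $c$.

\smallskip
{\em Step 2. Near $c_0$, the bundles $E$ and $E'$ have connections $\nabla^0$ along
$\PP^1$, with coefficients holomorphic at $(p,c_0)$, for which $\phi$ is horizontal.}

Choose frames at $c_0$ which are general enough that the upper left entry $m_i$ of
each $\phi_i$ is nonzero at $(p,c_0)$. The leading principal minors of $\phi$ are
$\lambda_im_i$. Gaussian elimination gives
$$\phi=u^-\operatorname{diag}(m_i/m_{i-1})\operatorname{diag}(\lambda_i/\lambda_{i-1})\,u^+ ,$$
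with $u^\pm$ unipotent and $m_0=\lambda_0=1$. The entries of $u^\pm$ are quotients of
$i\times i$ minors of $\phi$ by $\lambda_im_i$, so they are holomorphic at $(p,c_0)$.
After holomorphic changes of frame, $\phi$ thus becomes
$\operatorname{diag}(\lambda_i/\lambda_{i-1})$, which is constant along $\PP^1$. We
declare the new frames to be horizontal.

\smallskip
{\em Step 3. Construction of a vector field $\delta$ on $Z^\circ$ near $p$.}

Trivializing $E$ on $\PP^1-c_0$ gives an operator $\nabla$ there, with coefficients in
$R[y]$, such that $\nabla(as)=\xi(a)s+a\nabla s$. The difference
$\nabla-\nabla^0_\xi$ is an endomorphism of $E$ with a pole at $c_0$. Since
$H^1(\mathcal{E}nd\,E)=0$, we can modify $\nabla$ by an endomorphism on $\PP^1-c_0$ so as
to remove this pole. Do the same for $E'$, and write $\nabla$ also for the induced
operators on $\mathcal{H}om(\wedge^iE,\wedge^iE')$. By step 2,
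$\nabla\phi=(\nabla-\nabla^0_\xi)\phi$ has no pole at $c_0$. So it lies in
$\Hom(E,E')$ at each point of $Z^\circ$ near $p$. Set
$$\delta t=\theta,\qquad \delta\phi=-\nabla\phi,$$
and let $\delta x_j$ be given by a lift of $\theta+\eta_c$ near $x_j(p)$, where
$c=z_j(p)$. Evaluating $\delta(\det\phi)=-\nabla(\det\phi)$ at the simple zero $z_j$
shows that this zero moves with velocity $\xi(z_j)$. By step 1, this agrees with the
image of $\delta x_j$. So $\delta$ is tangent to $Z^\circ$.

\smallskip
{\em Step 4. $\delta$ extends to a derivation of $R$.}

Since $Z^\circ$ is dense, it is enough to see that $\delta$ takes local coordinates of
the ambient space into $R$. This is clear for the factors $\cX$. We claim that each
vector $w$ defining a factor of \eqref{eq:factors} satisfies $\delta w=Lw$, for some
matrix $L$ over $R$. This will suffice, since $\delta(w_a/w_{a_0})$ is then a polynomial
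over $R$ in the affine coordinates $w_{a'}/w_{a_0}$.

For $w=\wedge^i\phi$ we have $\delta w=-\nabla w$. Now $\nabla$ is an $R$-linear map from
$R\otimes\Hom(\wedge^iE,\wedge^iE')$ to a module of sections with a pole of bounded
order at $c_0$. As $\nabla w$ has no pole, we obtain $L$ by composing $-\nabla$ with a
linear retraction onto the regular sections. The case $i=1$ also takes care of
$(\phi,1)$. Finally, $\theta+\xi$ preserves the ideal of $N$. So $\delta+\nabla$ induces
an operator on $\Hom(E|_N,E'|_N)$. In a basis of this bundle, it has the form $\delta-L$
with $L$ over $R$. It kills $\phi|_N$, which proves the claim.

\smallskip
{\em Step 5. $\delta$ preserves the ideal of $D$.}

Let $w=(\phi,1)$, and let $w_{a_0}$ define a chart containing the image of $p$. Put
$\mu=1/w_{a_0}\in R$. Near $p$, $D$ is the zero set of
$\mu\prod_\sigma\det(\mu\phi)(\sigma)$, where $\sigma$ runs over the branches of $\Sigma$.
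By step 4, $\delta\mu\in R\mu$. Restricting $(\delta+\nabla)\det\phi=0$ to $\sigma$ gives
$\delta(\det\phi(\sigma))\in R\det\phi(\sigma)$. So $\delta$ preserves the ideal
generated by this equation of $D$. In characteristic zero, it then preserves the
radical.
\end{proof}

\section{Good reduction}\label{sect:good}

\subsection{Models}

This section is devoted to the proof of the following.

\begin{thm}\label{thm:good}
Let $V$ be a geometric local system on a smooth affine $k$-variety, and let $F$ be a
finite set of points. There is a smooth projective morphism $f$ to a Zariski
neighbourhood of $F$, such that every constituent of $V$ is a constituent of
$Rf_*\Lambda$.
\end{thm}

\begin{lemma}\label{lemma:proj}
Let $S$ be smooth and affine of pure dimension $m>0$ over any field of characteristic
zero, and let $F$ be a finite set of closed points. There is a finite map
$\rho:S\to\Aff^m$ which sends $F$ to $0$ and is \'etale over $0$.
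\end{lemma}

\begin{proof}
Embed $S$ in an affine space, and take $m$ general polynomials of large degree which
vanish on $F$. Their leading forms have no common zero on the boundary of $S$, so
$\rho$ is finite. Their differentials are independent at $F$, and also at the other
common zeros by Bertini's theorem.
\end{proof}

We prove the theorem by induction on the dimension $m$, for all $k$ at once. The case
$m=0$ is trivial. Near $0$, the sheaf $\rho_*V$ is a geometric local system, and near
$F$, $V$ is a summand of $\rho^*\rho_*V$. So we can assume that $F=\{0\}$, and that $V$
is irreducible on $S^+=\PP^m-\Sigma^+$. Here $\Sigma^+$ is a hypersurface which contains
the hyperplane at infinity and misses $0$. We regard elements of $k^m$ as constant
vector fields on $S^+\subseteq\Aff^m$.

\begin{defn}
Let $\Theta\subseteq k^m$ be a subspace. A $\Theta$-model consists of a smooth
irreducible variety $A$, an open set $\Omega\subseteq S^+\times A$ containing
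$0\times A$, a projective morphism $X\to\Omega$, and a closed set $D\subseteq X$, such
that
\begin{enumerate}
\item[(a)] every $\theta\in\Theta$ lifts along $X\to S^+$ to $(X,D)$, at all points
over $0$;
\item[(b)] over the geometric generic point $\alpha$ of $A$, $V_\alpha$ is a constituent
of the direct image with compact support of $\Lambda$ from $(X-D)_\alpha$.
\end{enumerate}
\end{defn}

It is important that the lifts in (a) are allowed to move the parameter in $A$. A
model exists for $\Theta=0$, because $V$ is geometric.

\begin{lemma}\label{lemma:smoothmodel}
If there is a $\Theta$-model, then there is one in which $X$ is smooth, $D$ is empty,
and every $\theta\in\Theta$ lifts at all points of $X$.
\end{lemma}

\begin{proof}
The image in $\Omega$ of the set where lifting fails is closed and misses $0\times A$,
so we can remove it. Derivations preserve irreducible components, so we can discard
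the components of $X$ contained in $D$. Now apply lemma~\ref{lemma:resolution}. By the
long exact sequences for compact supports, (b) holds for $(D',D)$, for $\tilde X$, or
for an intersection of components of $\tilde D'$. All of these satisfy (a). In the
first case we conclude by induction on $\dim X$.
\end{proof}

\begin{prop}\label{prop:step}
Assume theorem~\ref{thm:good} in dimension $m-1$. If there is a $\Theta$-model with
$\Theta\ne k^m$, then there is a $(\Theta+kv)$-model for some $v\notin\Theta$.
\end{prop}

\begin{proof}[Proof of theorem~\ref{thm:good}]
Granting the proposition, we obtain a $k^m$-model with $X$ smooth and $D$ empty. By
lemma~\ref{lemma:slice}, we can shrink $A$ and $\Omega$ so that $f:X\to\Omega$ is smooth.
Apply theorem~\ref{thm:pink} to $\Omega\to A$ and $V\oplus\bigoplus_i R^if_*\Lambda$. For
general $a\in A(k)$, it shows that $V$ is a constituent of the cohomology of the smooth
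projective family $X_a\to\Omega_a$. As $0\in\Omega_a$, we are done.
\end{proof}

\subsection{Adding a direction}

We now prove proposition~\ref{prop:step}. Start with a model as in
lemma~\ref{lemma:smoothmodel}. After shrinking $A$, we can assume that $\Omega$ is
affine, so that $\Delta=\PP^m\times A-\Omega$ is a divisor. Write
$\Delta=(\Delta_0\times A)\cup\Delta_1$, where the components of $\Delta_1$ dominate
$\PP^m$. Then $\Sigma^+\subseteq\Delta_0$ and $0\notin\Delta_0$. Extend $X$ to a smooth
variety $\bar X$, projective over $\PP^m\times A$, in which the preimage of $\Delta$ is a
simple normal crossing divisor. By generic smoothness, there is a closed set
$\Delta'\subset\Delta$, of codimension at least $2$ in $\PP^m\times A$, outside of which:
\begin{enumerate}
\item[(i)] $\Delta$ is smooth, and $\Delta_1$ is smooth over $\PP^m$;
\item[(ii)] every stratum of $\bar X-X$ is smooth over $\Delta$.
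\end{enumerate}

Choose a general $v\notin\Theta$. The line $L\subseteq\PP^m$ through $0$ with direction
$v$ is transverse to $\Delta_0$. By a dimension count, $L\times A$ misses $\Delta'$ after
shrinking $A$. Choose a complement to $kv$ which contains $\Theta$, and let $T$ be a
neighbourhood of $0$ in it. The lines parallel to $L$ define
$$T\times\PP^1\to\PP^m,\qquad (t,z)\mapsto t+zv .$$
Let $\Sigma$ be the preimage of $\Sigma^+$. After shrinking $T$, all these lines are
transverse to $\Sigma^+$ and the bundle $W$ is trivial. We are then in the situation
of section~\ref{sect:matrices}, with $S$ a neighbourhood of $0$ in $S^+$. By the
Zariski--Lefschetz theorem, $V$ is irreducible on the fibres of $S\to T$. Let
$\cX\to T\times\PP^1\times A$ be the pullback of $\bar X$.

\begin{lemma}\label{lemma:star}
Every $\theta\in\Theta$, viewed on $T$, satisfies $(*)$ for $\cX$.
\end{lemma}

\begin{proof}
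If $c\in L-\Delta_0$, take $\eta_c=0$. The field $\theta$ lifts at points over $\Omega$ by
assumption. It lifts at points over $\Delta_1$, because $\bar X\to\PP^m$ is a submersion
there by (i) and (ii).

Let $c\in L\cap\Delta_0$, and let $u$ be a local equation of $\Delta_0$ at $c$. By
transversality, $(t,u)$ are local coordinates on $T\times\PP^1$. Choose $\eta_c$ so that
$\theta+\eta_c$ kills $u$. This field is tangent to $\Sigma$. By (i) and (ii), near any
point over $c$, $\bar X$ is the fibre product of $u:\PP^m\times A\to\C$ with a monomial map
$\C^j\to\C$. So $\cX$ is locally $T\times A\times\C^j$, with $u$ depending only on the last
factor. The field clearly lifts to this product.
\end{proof}

Let $\beta$ be the geometric generic point of $Q$.

\begin{lemma}\label{lemma:Alisse}
The complex $\cA_\beta$ is geometric, and its cohomology sheaves are lisse near
$0\in T_\beta$.
\end{lemma}

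\begin{proof}
Apply section~\ref{sect:compact} with $E=\OO^n$, and with the identity map of
$T\times\PP^1$ in place of $f$. Every vector field on $T$ satisfies $(*)$ in this case,
since $\Sigma$ is \'etale over $T$. Let $(\tilde Z,\tilde D)$ be the resolution of $(Z,D)$
given by lemma~\ref{lemma:resolution}. The second factor of \eqref{eq:factors} gives a
map $\tilde Z\to\PP^b$. Put
$$(Z_I,D_I)=(\tilde Z,\tilde D)\times_{\PP^b}I .$$
The sheaf $V^{\boxtimes d}$ is lisse on $\tilde Z-\tilde D$, and $\tilde Z-\tilde D\to M$ is
projective and generically equal to $\varpi$. By the decomposition theorem, $\cS$ is a
summand of the direct image of $V^{\boxtimes d}$. So $\cA$ is a summand of the direct image
with compact support of $V^{\boxtimes d}$ from $Z_I-D_I$. The decomposition theorem also
shows that $V^{\boxtimes d}$ is a shifted summand of the direct image of a constant sheaf
under a projective map. Hence $\cA_\beta$ is geometric.

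By proposition~\ref{prop:lift} and the smoothness of $I\to\PP^b$, all vector fields on
$T$ lift, over $0$, to $Z_I$ and to the strata of $D_I$. By lemma~\ref{lemma:slice}, $Z_I$
is smooth and projective over a neighbourhood of $(0,\beta)$, and $D_I$ has relative
normal crossings there. So the direct images are lisse there.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:step}]
Apply theorem~\ref{thm:good} on $T_\beta$ to the duals of the cohomology sheaves of
$\cA_\beta$, and spread out the resulting family. We obtain an irreducible $Q'$, \'etale
over $Q$, an open set $\Omega'\subseteq T\times Q'$ containing $0\times Q'$, and a smooth
projective map $g:Y\to\Omega'$, such that every constituent of $\cA_\beta^\vee$ occurs in
$(Rg_*\Lambda)_\beta$.

By proposition~\ref{prop:common}, there are constituents $A_1$ of $\cA_\beta$ and $B_1$ of
$\cB_\beta$ such that $B_1$ occurs in $V_\beta\otimes A_1$. This tensor product is
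semisimple, so $V_\beta$ embeds in $B_1\otimes A_1^\vee$. Therefore
\begin{equation}\label{eq:contains}
V_\beta\text{ is a constituent of }\cB_\beta\otimes(Rg_*\Lambda)_\beta .
\end{equation}

It remains to realize $\cB$ geometrically. Let $(Z,D)$ be the compactification attached
to $\cX$ and $E=\OO(-1)\oplus\OO^{n-1}$. The group $Aut(E)$ acts on it. So we can twist it by
the family $E_{s,H}$ to get a pair $(Z^\#,D^\#)$, which is projective over
$S\times\check\PP^{n-1}\times A^{d+1}$. Locally on $S\times\check\PP^{n-1}$, this pair is the
pullback of $(Z,D)$ from $T$. Hence the field $v=\partial/\partial s$ lifts to it. So do the
fields in $\Theta$, at points over $0$, by lemma~\ref{lemma:star} and
proposition~\ref{prop:lift}. The same then holds for the resolution
$(\tilde Z^\#,\tilde D^\#)$.

We have a map $\tilde Z^\#\to\PP^b$, and a projective map
$\tilde Z^\#-\tilde D^\#\to M^\#\times A^{d+1}$ compatible with it. Pass to the geometric generic
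point $(\alpha_1,\dots,\alpha_{d+1})$ of $A^{d+1}$. The geometric generic fibre over $M^\#$ is
then the disjoint union, over the orderings of the zeros of $\det\phi$, of the products
of the fibres of $\cX$ at $(t,z_j,\alpha_j)$. By (b) and the K\"unneth formula, its
cohomology contains $\varpi_*V^{\boxtimes(d+1)}$ as a summand. By the decomposition theorem, a
shift of $\cS$ is a summand of the direct image of $\Lambda$.

Now set
$$X'=(\tilde Z^\#\times_{\PP^b}I)\times_{T\times Q}Y,\qquad A'=A^{d+1}\times Q',$$
and let $D'$ be the preimage of $\tilde D^\#$. Then $X'$ is projective over the preimage of
$\Omega'$ in $S\times A'$, which contains $0\times A'$. The map $X'\to\tilde Z^\#$ is smooth, so
(a) holds for $\Theta+kv$. Over the geometric generic point of $A'$, base change and the
K\"unneth formula show that the direct image with compact support from $X'-D'$ contains
a shift of $\cB\otimes Rg_*\Lambda$ as a summand. So (b) follows from \eqref{eq:contains}.
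\end{proof}

\section{Motivic local systems}\label{sect:motivic}

From now on, $k$ is any subfield of $\C$, and local systems have rational coefficients.
The letters $D$ and $E$ revert to denoting the divisors of a tame family. The class of
tame families is stable under pullback, products, and composition with finite \'etale
maps. It is also stable under Poincar\'e duality, which exchanges $D$ and $E$.

\subsection{Extensions}

Let $U\subseteq\Aff^m$ be an affine neighbourhood of $0$. For distinct points $a,x\in U$, let
$C_x$ be the intersection of $U$ with the line through $a$ and $x$.

\begin{lemma}\label{lemma:lines}
Given finitely many tame families $(X,E)$ over $U$, there are a point $a\in U(k)$ and a
neighbourhood $U'\subseteq U-a$ of $0$ such that the pairs $(C_x,\{a,x\})$, and the pairs
\begin{equation}\label{eq:linefamily}
(X|_{C_x},\ E|_{C_x}\cup X_a\cup X_x),
\end{equation}
form tame families as $x$ varies in $U'$.
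\end{lemma}

\begin{proof}
Add $(U,\emptyset)$ to the list. For each family, choose a smooth projective
compactification of $\bar X$ mapping to $\PP^m$, in which the boundary and the closure of
$D+E$ form a simple normal crossing divisor. A general line through $0$ is transverse to
the maps from this variety, and from all strata, to $\PP^m$. Over $0$ this holds by
tameness, and elsewhere by Bertini's theorem. Take $a\neq0$ on such a line. The line
through $a$ and $x$ remains transverse for $x$ near $0$. Its preimage is the required
compactification. The fibres over $a$ and $x$ are transverse to all strata, because
$a,x\in U$.
\end{proof}

For a local system $V$ on $U$, let $\cP(V)$ be the local system on $U'$ with fibres
$H^1(C_x,\{a,x\};V)$. The other cohomology groups of this pair vanish, so $\cP$ is an exact
functor. By the Leray spectral sequence, $\cP(H^i_U(X,E))$ is the cohomology in degree
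$i+1$ of \eqref{eq:linefamily}. There are connecting maps
$$\partial_a:V_a\to\cP(V),\qquad\partial:V|_{U'}\to\cP(V),$$
where $V_a$ is regarded as a constant sheaf. The sequence of the pair shows that
\begin{equation}\label{eq:kernel}
\partial_a v+\partial v'=0\iff v\in V_a\text{ and }v'\in V_x\text{ are values of one section of $V$ on }C_x .
\end{equation}
In particular, $\partial$ is injective.

\begin{proof}[Proof of theorem~\ref{thm:B}]
By lemma~\ref{lemma:proj}, we can assume as before that $S\subseteq\Aff^m$ and $F=\{0\}$.
A composition factor $V_1$ of $V$ has an invariant lattice, so $V_1\otimes\Lambda$ is a lisse
sheaf on $S_{\bar k}$. Theorem~\ref{thm:good} gives a smooth projective family $f$ near $0$
with $\Hom(V_1,R^if_*\Q)\otimes\Lambda\ne0$ for some $i$. So $V_1$ is a summand of $R^if_*\Q$.
This family is defined over $U_{k'}$, for some finite extension $k'/k$ and some
neighbourhood $U$ of the rational point $0$. Composing with $U_{k'}\to U$ and taking
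disjoint unions proves the first part.

Consider the class of local systems satisfying the second part. It is closed under
sums, subquotients, tensor products and duals. It remains to show that it is closed
under extensions. An extension $V$ of $V''$ by $V'$ is a quotient of $P\otimes V''$, where
$P\subseteq\mathcal{H}om(V'',V)$ consists of the maps inducing a scalar on $V''$. So it is
enough to treat an extension
$$0\to V_1\to P\stackrel{\epsilon}{\to}\Q\to0$$
with $V_1$ in the class. By lemma~\ref{lemma:lines} and exactness, $\cP(V_1)$ is in the class,
for a suitable $a$. Choose $p_0\in P_a$ with $\epsilon(p_0)=1$, and define
$$\gamma:P\to\cP(P),\qquad \gamma(p)=\partial p+\epsilon(p)\,\partial_ap_0 .$$
By \eqref{eq:kernel}, the composite of $\gamma$ with $\cP(P)\to\cP(\Q)$ is zero. So $\gamma$ takes
values in $\cP(V_1)$. It is injective on $V_1$. Thus $(\gamma,\epsilon)$ embeds $P|_{U'}$ in
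$\cP(V_1)\oplus\Q$.
\end{proof}

\subsection{Comparison}

Recall that $\M_{ls}$ is the Zariski stack associated to the Nori categories of the graphs
of tame families \cite[\S6.1]{arapura}. The vertices are tuples $(X,E,i,w)$. The edges
come from morphisms of pairs, Tate twists and connecting maps. Connecting maps are
understood up to excision. Thus if $E=Y+E_1$ with $Y$ smooth, they include
$h^i(Y,Y\cap E_1)\to h^{i+1}(X,E)$. We call a finite sum of objects $h^i_U(X,E)(w)$ {\em basic}.
Every object of $\M_{ls}$ is locally a subquotient of a basic one. We use the following
from \cite[\S\S4.4, 6.1, 6.2]{arapura}.

\begin{enumerate}
\item[(M1)] If $U$ is geometrically connected, $\M_{ls}(U)$ is neutral Tannakian, $R_B$ is a
tensor functor, and the K\"unneth maps are morphisms.
\item[(M2)] $\M_{ls}(\Spec k)$ is Nori's category of motives over $k$.
\end{enumerate}

The properties of $\cN$ that we need are these \cite{im,terenzi,tubach}.

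\begin{enumerate}
\item[(N1)] The categories $D^b\cN(-)$ have the six operations, which commute with $R_B$.
The functor $R_B$ is exact and faithful on $\cN(S)$, and $\cN(\Spec k)$ is Nori's category.
\item[(N2)] On smooth varieties, $\cN_{ls}$ is a Zariski stack. It is neutral Tannakian over
a geometrically connected base.
\item[(N3)] If $S$ is smooth, the realizations of objects of $\cN_{ls}(S)$ are geometric.
\end{enumerate}

For (N3), note that a perverse Nori motive is by construction a subquotient of the
perverse cohomology of a constructible Voevodsky motive, and that the latter are
generated by twists of the objects $f_!\Q$ with $f$ smooth. It follows that a rank one
sub local system of such a realization has an invariant lattice. So its monodromy lies
in $\{\pm1\}$.

Sending $(f:X\to U,E,i,w)$ to $\cH^i(f_*j_!\Q)(w)$, where $j:X-E\to X$, defines an exact
faithful functor of stacks $\Phi:\M_{ls}\to\cN_{ls}$. It commutes with $R_B$ and with pullback.

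\begin{prop}\label{prop:local}
Let $S$ be smooth and let $s\in S$ be a closed point.
\begin{enumerate}
\item[(a)] Near $s$, every $\cF\in\cN_{ls}(S)$ is a subquotient of $\Phi B$ for some basic $B$.
\item[(b)] If $B$ is basic, then near $s$ every subobject $\cF\subseteq\Phi B$ in $\cN_{ls}(S)$ comes
from a subobject of $B$.
\end{enumerate}
\end{prop}

Only part (b) uses (M1) and (M2).

\begin{proof}
Take $\rho$ as in lemma~\ref{lemma:proj}, and restrict it to a neighbourhood $U$ of $0$ over
which it is finite \'etale. Then $\cF$ is a summand of $\rho^*\rho_*\cF$. If $B$ is basic,
viewing its families over $U$ gives a basic object $\rho_*B$. The diagonal gives a morphism
$\rho^*\rho_*B\to B$, which carries $\rho^*\rho_*\cF$ onto $\cF$. So in both parts we can assume
that $S=U\subseteq\Aff^m$ and $s=0$. Let $p$ denote the structure maps to $\Spec k$.

(a) By theorem~\ref{thm:B}, after shrinking $U$, there is a basic $B$ such that $R_B\cF$ is a
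subquotient of $R_BB$. Let $G$ be the Tannakian group of $\cF\oplus\Phi B$, and let
$\Pi\subseteq G$ be the Zariski closure of the monodromy. By Chevalley's theorem, $\Pi$ is the
stabilizer of a line in the fibre of some object $\cG$ of the category generated by
$\cF\oplus\Phi B$. The monodromy acts on this line through $\pm1$. So the square of the line
lies in the fibre of the constant subobject
$$\cG_0=p^*\cH^0p_*(\cG\otimes\cG)\subseteq\cG\otimes\cG .$$
An element of $G$ which acts trivially on $\cG_0$ therefore lies in $\Pi$. If it also acts
trivially on $\Phi B$, then it acts trivially on $\cF$. Hence $\cG_0\oplus\Phi B$ is a faithful
representation of $G$, and $\cF$ lies in the Tannakian subcategory that it generates. The
subquotients of images of basic objects form a Tannakian subcategory, by the K\"unneth
formula and Poincar\'e duality. It contains the constant objects, because Nori's category
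is generated by normal crossing pairs. So it contains $\cF$.

(b) Let $r>0$ be the rank of $\cF$. The K\"unneth maps embed $B^{\otimes2r}$ in a basic object
$B'$, and likewise $(\Phi B)^{\otimes 2r}$ in $\Phi B'$. Consider the rank one subobject
$$\cL=(\wedge^r\cF)^{\otimes2}\subseteq\Phi B' .$$
Its monodromy is trivial. Apply lemma~\ref{lemma:lines} to the families occurring in $B'$. The
families \eqref{eq:linefamily} give a basic object $\cP$ over $U'$ with realization
$\cP(R_BB')$. The maps $\partial_a:p^*B'_a\to\cP$ and $\partial:B'|_{U'}\to\cP$ are connecting maps,
so they are morphisms of $\M_{ls}(U')$. The fibre $\cL_a$ is a submotive of $B'_a$ over $k$. By
(M2), it gives a subobject $p^*\cL_a\subseteq p^*B'_a$ in $\M_{ls}(U')$. By \eqref{eq:kernel}, the
subobject
$$\partial^{-1}\big(\partial_a(p^*\cL_a)\big)\subseteq B'|_{U'}$$
has realization $R_B\cL$. So the Tannakian group of $\M_{ls}(U')$ at $0$ stabilizes the line
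$(\wedge^rR_B\cF_0)^{\otimes2}$ in $(R_BB_0)^{\otimes2r}$. Hence it stabilizes the subspace
$R_B\cF_0$, which defines the required subobject.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:A}]
Since $\Phi$ is exact and faithful, part (b) of the proposition extends to subquotients of
basic objects. So it holds for all objects of $\M_{ls}$. Applying it to the graph of a
morphism $\Phi M\to\Phi M'$ shows that $\Phi$ is locally full. By (a) and (b), $\Phi$ is locally
essentially surjective. As both sides are stacks, it is an equivalence. This proves the
first item.

Let $j:U\to S$ be a dense open immersion. Since $S$ is smooth, $j_*j^*V=V$ for every local
system $V$ on $S$. By (N1), $\cF\cong\cH^0j_*j^*\cF$ for $\cF\in\cN_{ls}(S)$, so $j^*$ is fully
faithful. If $\cF\in\cN_{ls}(U)$ and $R_B\cF$ extends, then $\cH^0j_*\cF$ lies in $\cN_{ls}(S)$ and
extends $\cF$. The second item now follows from the first. For the last two, apply
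$\Phi^{-1}$ to the restrictions to $U$ of $\cH^if_*\cF$ and $\cH^if_!\cF$, where $\cF$ is $\Q(n)$ or
$\Phi M$.
\end{proof}

The smoothness of $S$ cannot simply be dropped.

\begin{ex}\label{ex:node}
Let $\nu:\Aff^1\to S$ identify $0$ and $1$ to a node $i:\Spec k\to S$. The kernel of the map
$\nu_*\Q\to i_*\Q$ given by $f\mapsto f(0)-2f(1)$ is a motivic sheaf. Its realization is locally
constant of rank one. On every Zariski neighbourhood of the node, the monodromy has an
eigenvalue $2$, so there is no invariant lattice. Hence it is not locally a subquotient of
the cohomology of tame families.
\end{ex}

\appendix
\numberwithin{thm}{section}
\section{Specialization}

We use the following theorem of Pink \cite[theorem 8.18.2]{katz}.

\begin{thm}\label{thm:pink}
Let $X\to A$ be smooth with geometrically connected fibres, where $A$ is a normal
connected noetherian scheme on which $\ell$ is invertible. Given a lisse sheaf on $X$,
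there is a dense open subset of $A$ over which the monodromy groups of all geometric
fibres agree with that of the geometric generic fibre.
\end{thm}

Applied to direct sums, this shows that irreducibility, and the existence of a common
constituent, can be tested equally well on the geometric generic fibre or on a general
geometric fibre. The next lemma is also well known; compare \cite[theorem 4]{simpson}.

\begin{lemma}\label{lemma:spread}
An irreducible geometric local system $V$ on a smooth connected $k$-variety $S$ extends to
a lisse sheaf on a model $S_R$ over a finitely generated subring $R\subset k$.
\end{lemma}

\begin{proof}
Over a dense open set $U$, $V$ is a summand of $H=R^if_*\Lambda$ with $f$ smooth and projective.
Spread out $S$, $U$, $f$ and a point of $U$ over a ring $R$, smooth over $\Z[1/\ell]$, with
fraction field $K$. We can assume that $S_R$ is smooth over $R$, and that $U_R$ is dense in
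every fibre. Then
$$\pi_1(U_K)=\pi_1(U_{\bar K})\rtimes Gal(\bar K/K),$$
and the second factor acts on $H$ through $\pi_1(\Spec R)$. It normalizes the semisimple
algebra spanned by the first factor in $\End(H)$. After a finite \'etale extension of $R$,
it preserves the simple factor $\End(V)$. This gives a continuous map
$\pi_1(\Spec R)\to PGL(V)$. Since $SL_n\to PGL_n$ is a local isomorphism of $\ell$-adic groups,
the map lifts to $SL(V)$ after a further such extension. So $V$ extends to a representation
of $\pi_1(U_K)$. An element which is trivial in $\pi_1(U_R)$ has both of its components trivial
there, so the representation factors through $\pi_1(U_R)$. It is unramified along the
divisorial components of $S_R-U_R$, since these are horizontal. By purity of the branch
locus, it extends to $S_R$.
\end{proof}

\end{document}
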